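\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\tg{\tilde g}

\begin{document}

\title{Proper Free Maps without Complex Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns \emph{proper free maps} between non-commutative
domains. A theorem of Helton, Klep and McCullough says that such a map is
one-to-one with a free inverse, and that it is bianalytic if it is
continuous and the two domains have the same number of variables.

We give a short proof which quotes nothing from several complex variables
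or from free function theory, and does not need the inverse function
theorem. One block matrix identity shows that the map is analytic and that
its derivative is invertible. A nearest point argument then shows that the
map is onto. The proof works unchanged over the real numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Free maps are functions of tuples of matrices, of all sizes at once, which
transform as non-commutative polynomials do. They occur in the functional
calculus of non-commuting operators \cite{Tay}, in free probability
\cite{Voi}, and in the study of linear matrix inequalities \cite{HKM2}.
The monograph \cite{KVV} develops the general theory.

Helton, Klep and McCullough \cite[Theorem 3.1]{HKM} discovered that a proper
free map is one-to-one, and that a continuous one between domains in equally
many variables is bianalytic. Their result, Theorem \ref{thm:main} below,
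underlies later work on maps between free spectrahedra; see \cite{AHKM}.
Their proof of injectivity is elementary. Their proof of bianalyticity
rests on three theorems from several complex variables:
\begin{enumerate}[\rm (a)]
\item a continuous map with complex directional derivatives is analytic;
\item a proper analytic map between domains in $\C^N$ is onto
      \cite[Theorem 15.1.5]{Rud};
\item an analytic bijection between domains in $\C^N$ has an analytic
      inverse.
\end{enumerate}
Bushelli \cite{Bus}, who recently carried the argument to a more general
setting, comments that it appears to require the machinery of complex
analysis.

In this note the theorem is proved without (a), (b) or (c), and no other
theorem is quoted in their place. We evaluate the map on a block matrix
whose first row lists a \emph{basis} of directions. Subtracting two
intertwining relations then gives the Fr\'echet derivative, already in
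linear form, and shows that it is one-to-one. Surjectivity follows because
a point of the range nearest to an omitted value could be moved nearer.
The only tools are compactness, connectedness, and the fact that a
one-to-one square matrix is onto.

Several ideas are borrowed. The argument for injectivity, Proposition
\ref{prop:reflect}, is that of \cite[Proposition 3.3]{HKM}; it is already
short, and we include it in full. Reading derivatives from block triangular
matrices goes back to Taylor \cite{Tay}, and our matrix is a larger version
of the $3\times3$ block matrices used in \cite[Chapter 2]{KVV} to prove
additivity of the difference-differential operator. That the derivative is
one-to-one is \cite[Proposition 3.4]{HKM}, where it comes after the theorem
and plays no part in its proof. Pascoe \cite{Pas} showed that this property
characterizes injective free maps. Minimizing the distance to a target value
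is a classical device; see the proof of \cite[Theorem 2-11]{Spi}. What is
offered here is the direct route through Lemma \ref{lem:row} and the
resulting self-contained proof.

Section \ref{sec:maps} fixes the definitions and computes the derivative of
a free map. The theorem is stated and proved in Section \ref{sec:main},
which ends with its real counterpart.

\section{Free Maps and Their Derivatives}\label{sec:maps}

This section recalls the setting of \cite{HKM} and establishes the identity
on which the proof depends.

\subsection{Sets and Domains}

Write $M_n(\C)^g$ for the space of $g$-tuples of $n\times n$ matrices, with
any norm, and $M(\C)^g$ for the sequence of these spaces. Block matrices of
tuples, and products of a tuple with a matrix, are formed one coordinate at
a time. For instance, $X\Gamma=(X_1\Gamma,\dots,X_g\Gamma)$.

A {\bf non-commutative set} $\cU$ in $M(\C)^g$ is a sequence of sets
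$\cU(n)\subseteq M_n(\C)^g$ which contains $X\oplus Y$ and $U^*XU$ whenever
$X,Y\in\cU$ and $U$ is a unitary matrix of the size of $X$. We call $\cU$ a
{\bf non-commutative domain} when all the $\cU(n)$ are open and connected.
It {\bf contains $0$} if $0\in\cU(n)$ for all $n$.

\subsection{Maps}

A {\bf free map} $f:\cU\to M(\C)^{\tg}$ consists of functions
$f[n]:\cU(n)\to M_n(\C)^{\tg}$, all written $f$, such that
\begin{equation}\label{eq:free}
  X\Gamma=\Gamma Y\quad\Longrightarrow\quad f(X)\Gamma=\Gamma f(Y)
\end{equation}
for all $X\in\cU(n)$, $Y\in\cU(m)$ and $n\times m$ matrices $\Gamma$. If the
converse implication also holds, we say that $f$ {\bf reflects
intertwinings}.

Applying \eqref{eq:free} to the two coordinate inclusions gives
$f(X\oplus Y)=f(X)\oplus f(Y)$. Applying it to an invertible $S$ gives
$f(S^{-1}XS)=S^{-1}f(X)S$ whenever $X$ and $S^{-1}XS$ lie in $\cU$. In
particular, $f(\cU)$ is a non-commutative set.

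The map $f$ is {\bf continuous} if every $f[n]$ is. It is {\bf analytic} if
every $f[n]$ is holomorphic; that is, at each $X\in\cU(n)$ there is a
$\C$-linear map $f'(X)$ with
\[
  f(X+H)=f(X)+f'(X)[H]+o(\|H\|).
\]

\subsection{One Block Matrix Gives the Derivative}

\begin{proposition}\label{prop:der}
Let $f$ be a continuous free map on a non-commutative domain $\cU$.
\begin{enumerate}[\rm (1)]
\item The map $f$ is analytic.
\item If $f$ reflects intertwinings, then $f'(X)$ is one-to-one for every
      $X\in\cU$.
\end{enumerate}
\end{proposition}

Both parts come from the next lemma. Fix $X\in\cU(n)$ and a basis
$E_1,\dots,E_N$ of $M_n(\C)^g$. For $H=\sum c_kE_k$, put
\[
 Z(H)=\begin{pmatrix}
   X&E_1&\cdots&E_N\\
    &X+H& & \\
    & &\ddots& \\
    & & &X+H
 \end{pmatrix},\quad
 J=\begin{pmatrix}I\\0\\ \vdots\\0\end{pmatrix},\quad
 \Gamma_H=\begin{pmatrix}0\\c_1I\\ \vdots\\c_NI\end{pmatrix},
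\]
where blank entries are $0$. Note that $\Gamma_H$ is linear in $H$. The
direct sum of $N+1$ copies of $X$ lies in the open set $\cU((N+1)n)$. So,
after scaling down the basis, we may assume that $Z(H)$ and $X+H$ lie in
$\cU$ for all small $H$.

\begin{lemma}\label{lem:row}
For all small $H$,
\begin{equation}\label{eq:row}
  f(Z(H))\,\Gamma_H=J\big(f(X+H)-f(X)\big)+\Gamma_H\,f(X+H).
\end{equation}
\end{lemma}

\begin{proof}
Block multiplication gives
\[
  Z(H)(J+\Gamma_H)=(J+\Gamma_H)(X+H)\qquad\text{and}\qquad Z(H)J=JX.
\]
Apply \eqref{eq:free} to each relation and subtract.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:der}}]
By the top block of \eqref{eq:row} and the continuity of $f$ at $Z(0)$,
\[
  f(X+H)-f(X)=J^*f(Z(H))\Gamma_H=J^*f(Z(0))\Gamma_H+o(\|H\|).
\]
This proves (1), with
\begin{equation}\label{eq:der}
  f'(X)[H]=J^*f(Z(0))\Gamma_H.
\end{equation}

For (2), suppose $f'(X)[H]=0$. Replace $H$ by $tH$ in \eqref{eq:row}, divide
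by $t$, and let $t\to0$ to get $f(Z(0))\Gamma_H=\Gamma_Hf(X)$. Since $f$
reflects intertwinings, $Z(0)\Gamma_H=\Gamma_HX$. The top block of this
equation reads $H=0$.
\end{proof}

\section{A Proper Free Map is Invertible}\label{sec:main}

A free map $f:\cU\to\cV$ between non-commutative domains is {\bf proper} if
$f[n]^{-1}(K)$ is compact for every $n$ and every compact
$K\subseteq\cV(n)$. It is {\bf bianalytic} if it is a bijection and both $f$
and $f^{-1}$ are proper analytic free maps.

\begin{theorem}[{\cite[Theorem 3.1]{HKM}}]\label{thm:main}
Suppose that $\cU\subseteq M(\C)^g$ and $\cV\subseteq M(\C)^{\tg}$ are
non-commutative domains which contain $0$, and that $f:\cU\to\cV$ is a free
map.
\begin{enumerate}[\rm (1)]
\item\label{it:proper}
If $f$ is proper, then $f$ is injective and its inverse $f(\cU)\to\cU$ is a
free map.
\item\label{it:fiber}
The same conclusion holds if, for every $n$, each fiber $f[n]^{-1}(\{W\})$
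has compact closure in $\cU(n)$.
\item\label{it:bian}
If $f$ is proper and continuous and $g=\tg$, then $f$ is bianalytic.
\end{enumerate}
\end{theorem}

The hypothesis on the fibers enters through the following proposition.

\begin{proposition}\label{prop:reflect}
Under the hypothesis of Theorem {\rm\ref{thm:main}\eqref{it:fiber}}, the map
$f$ reflects intertwinings.
\end{proposition}

\begin{proof}
Suppose $f(X)\Gamma=\Gamma f(Y)$. For real $t$, put
\[
  S_t=\begin{pmatrix}I&t\Gamma\\0&I\end{pmatrix},\qquad
  Z_t=S_t^{-1}(X\oplus Y)S_t
     =\begin{pmatrix}X&t(X\Gamma-\Gamma Y)\\0&Y\end{pmatrix}.
\]
Then $S_t$ commutes with $f(Z_0)=f(X)\oplus f(Y)$, so $f(Z_t)=f(Z_0)$
whenever $Z_t\in\cU$. Let $K\subseteq\cU$ be a compact set containing the
fiber through $Z_0$. The set $\{t:Z_t\in\cU\}=\{t:Z_t\in K\}$ is open,
closed and contains $0$, so it is $\R$. As $K$ is bounded,
$X\Gamma-\Gamma Y=0$.
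\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
In each of the three cases the fibers have compact closure in $\cU$, so $f$
reflects intertwinings. Taking $\Gamma=I$ shows that $f$ is injective, and
the converse of \eqref{eq:free} says exactly that $f^{-1}$ is a free map.
This proves \eqref{it:proper} and \eqref{it:fiber}.

Now assume the hypotheses of \eqref{it:bian}. By Proposition
\ref{prop:der}, $f$ is analytic and each $f'(X)$ is one-to-one. Since
$g=\tg$, each $f'(X)$ is onto.

Suppose the nonempty set $R=f(\cU(n))$ is not all of $\cV(n)$. Since
$\cV(n)$ is connected, it contains a boundary point of $R$. Close to that
point there is a $W\notin R$ which is the center of a closed ball
$B\subseteq\cV(n)$ meeting $R$. Choose $X$ minimizing $\|W-f(X)\|$ on the
compact set $f^{-1}(B)$, and hence on all of $\cU(n)$. Choose $H$ with
$f'(X)[H]=W-f(X)$. As $W\ne f(X)$, for small $t>0$ we have
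\[
  \|W-f(X+tH)\|=(1-t)\|W-f(X)\|+o(t)<\|W-f(X)\|,
\]
a contradiction. Thus $f$ is onto.

Finally, for each closed ball $B\subseteq\cV(n)$, the map $f$ is a
continuous bijection from the compact set $f^{-1}(B)$ to $B$, hence a
homeomorphism. So $f^{-1}$ is a continuous free map on $\cV$, and it is
analytic by Proposition \ref{prop:der}. It is proper because $f$ is
continuous.
\end{proof}

\subsection{Complex Scalars are Not Needed}

The real versions of statements (b) and (c) of the introduction are false.
On $\R$, the map $x^2$ is proper but not onto, and $x^3$ is a bijection whose
inverse is not differentiable. The proof above, by contrast, makes no use of
complex scalars. Define real non-commutative domains and real free maps as
in Section \ref{sec:maps}, with real matrices throughout.

\begin{corollary}\label{cor:real}
Theorem {\rm\ref{thm:main}} holds for real free maps between real
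non-commutative domains, with ``analytic'' replaced by ``$C^\infty$''.
\end{corollary}

\begin{proof}
With $\R$ in place of $\C$ and ``differentiable'' in place of ``analytic'',
every step above remains valid. It remains to see that a continuous real
free map is $C^\infty$. One basis $E_1,\dots,E_N$ serves for all $X$ near a
given point, and $Z(0)$ is then an affine function of $X$. So if every
$f[n]$ is $C^k$, then \eqref{eq:der} shows that every $f[n]$ is $C^{k+1}$.
Induction from $k=0$ completes the proof.
\end{proof}

\end{document}
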